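# Bruen chains, BLT-sets and a polynomial identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruen chains of $\mathrm{PG}(3,q)$ are conjectured not to exist for $q>37$, and this has been checked by computer up to $q=97$. We show that Bruen chains are characterised by a single polynomial identity: the product of the equations of their tangent cones differs from a fixed form by a square. The same holds for BLT-sets of $Q(4,q)$. We deduce the conjecture, for all $q>37$, for chains that admit an inversion fixing at most $\sqrt q/4$ of their circles. We also classify the BLT-sets that admit a hyperbolic reflection. The full conjecture remains open.

## 1. Introduction

Many translation planes of order $q^2$ are built by exchanging part of a regular spread of $\mathrm{PG}(3,q)$ for another partial spread on the same points. The reguli of a regular spread correspond to the conics, or *circles*, of an elliptic quadric $\mathcal E$. For odd $q\ge5$, Bruen [6] proposed replacing a *chain*: a set of $(q+3)/2$ circles in which any two share two points and no three share a point.

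Chains are known for all odd prime powers from $5$ to $37$ other than $29$, and it is conjectured that there are no more [9]. Cardinali, Durante, Penttila and Trombetti [7] excluded $41\le q\le49$. Bamberg, Lansdown and Van de Voorde [5] turned the problem into a clique search and excluded $41\le q\le97$. We know of no published nonexistence theorem that applies to infinitely many primes.

Let $Q$ be the quadratic form of $\mathcal E$, and let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$. As in [5], we identify a circle with its pole $\langle v\rangle$, and call the pole *even* if we can take $Q(v)=1$. After scaling $Q$, all points of a chain are even (Lemma 2.1). Write $x^{(q)}$ for the vector obtained by raising each coordinate of $x$ to the power $q$.

**Theorem 1.1.** *A set $\mathcal B$ of $(q+3)/2$ even points is a Bruen chain if and only if*
$$Q(x)\Big(B(x,x^{(q)})-Q(x)^{(q+1)/2}\Big)-G(x)^2=c\prod_{\langle v\rangle\in\mathcal B}\big(B(v,x)^2-Q(x)\big)$$
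*for some form $G$ of degree $(q+3)/2$ over $\overline{\mathbb F}_q$ and some $c\neq0$.*

The factors on the right are the equations of the tangent cones to $\mathcal E$ from the points of $\mathcal B$. The proof takes place on the parabolic quadric $Q(4,q)$. It applies equally to BLT-sets, which encode the flocks of the quadratic cone [2]; see Theorem 3.1. The idea of assembling local data into one low-degree form goes back to Segre's lemma of tangents [12], and has been developed for arcs by Ball and Lavrauw [4].

The *inversion* with centre $\langle u\rangle\notin\mathcal E$ is the reflection $x\mapsto x-2B(x,u)u/Q(u)$. Our main application is the following.

**Theorem 1.2.** *Let $q>37$, and let $\mathcal B$ be a Bruen chain of even points that is preserved by the inversion with centre $\langle u\rangle$.*

1. *If $-Q(u)$ is a nonsquare, then $\langle u\rangle\in\mathcal B$.*
2. *In every case, the inversion fixes more than $\sqrt q/4$ elements of $\mathcal B$.*

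The proof is free of computation for $q>85$, and uses [5, Theorem 1.1] for smaller $q$. It says nothing about chains without inversions, so it falls short of the conjecture.

For BLT-sets the same method gives a classification. A reflection of $Q(4,q)$ is *hyperbolic* if its axis meets the quadric in a hyperbolic quadric.

**Theorem 1.3.** *Let $A$ be a BLT-set of $Q(4,q)$, $q$ odd, that is preserved by a hyperbolic reflection. Then either $A$ lies in the axis, or $A$ is equivalent to the set $\{(g,1):g\in S\}$ on the quadric $\det X=s^2$, where $S$ is a subgroup of $\mathrm{SL}(2,q)$ of order $q+1$.*

*Consequently $A$ is linear, Kantor–Knuth or Fisher, unless $q=23$ and $S$ is binary tetrahedral, or $q=47$ and $S$ is binary octahedral.*

Hyperbolic reflections of BLT-sets were first studied by Bader, Durante, Law, Lunardon and Penttila [1]. We claim no new examples, only the completeness of the list. For a recent classification under a different symmetry hypothesis, see Li and Xiang [10].

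## 2. Bruen chains as sets of points in $Q(4,q)$

Throughout, $K=\overline{\mathbb F}_q$, $m=(q+1)/2$, $n=(q+3)/2$, and $\chi$ is the quadratic character of $\mathbb F_q$. *Rational* means defined over $\mathbb F_q$.

### 2.1. Using a double cover

Write $C_v=v^\perp\cap\mathcal E$. If $Q(v)=1$, the tangent cone with vertex $\langle v\rangle$ has equation $B(v,x)^2=Q(x)$, and it meets $\mathcal E$ in $C_v$. We use the following result of Heden.

**Lemma 2.1** ([8]; see [5, Corollaries 2.11 and 2.12]). *The values of $Q$ at the points of a Bruen chain are all squares or all nonsquares. No point of $\mathrm{PG}(3,q)$ lies on the tangent cones of three points of the chain.*

Give $V=\mathbb F_q^4\oplus\mathbb F_q$ the form $\widehat Q(x,t)=Q(x)-t^2$, and denote its bilinear form by $B$ again. Let $\mathcal Q$ be the quadric $\widehat Q=0$, viewed over $K$. Its section $t=0$ is $\mathcal E$, which is fixed by the reflection $\iota:(x,t)\mapsto(x,-t)$.

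An even point $\langle v\rangle$ has two *lifts* $\langle(v,\pm1)\rangle\in\mathcal Q$. They are interchanged by $\iota$ and are not orthogonal. A point of $\mathcal E$ is orthogonal to either lift exactly when it lies on $C_v$.

Three distinct rational points of $\mathcal Q$ form a *BLT triple* if no rational point of $\mathcal Q$ is orthogonal to all of them. A *BLT-set* is a set of $q+1$ rational points of which any three form a BLT triple.

**Lemma 2.2.** *Lifts of three distinct points of a Bruen chain form a BLT triple.*

*Proof.* If $(x,t)$ is singular and orthogonal to $(v,\pm1)$, then $x\ne0$ and $B(v,x)^2=t^2=Q(x)$. Now apply Lemma 2.1. ∎

### 2.2. The Frobenius form

Let $R$ be the homogeneous coordinate ring of $\mathcal Q$, with coordinate vector $T$. For a rational point $a$ of $\mathcal Q$, with a chosen rational representative, put
$$\ell_a=B(a,T),\qquad H=B(T,T^{(q)}).$$
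The form $H$ has degree $q+1$ and is invariant under rational isometries.

The ring $R/(\ell_a)$ is the coordinate ring of a quadratic cone, so it is a domain. If $B(a,b)\ne0$, then $R/(\ell_a,\ell_b)$ is the coordinate ring of a nonsingular conic, and is also a domain.

**Lemma 2.3.** *For each rational point $a$ of $\mathcal Q$ there is a form $G_a$ of degree $m$ such that $H\equiv G_a^2\pmod{\ell_a}$. The zeros of $G_a$ on the cone $\ell_a=0$ make up the $q+1$ rational lines of $\mathcal Q$ through $a$. The form $H$ is not a square in the field of fractions of $R$.*

*Proof.* Let $L$ be a rational line of $\mathcal Q$ through $a$. By Witt's theorem there is a rational basis $e_0,\dots,e_4$ in which $\widehat Q$ is a multiple of $T_0T_4-T_1T_3+T_2^2$, with $a=\langle e_4\rangle$ and $L=\langle e_3,e_4\rangle$. On the chart $T_3=1$, use the coordinates $(y,z,\tau)=(T_0,T_2,T_4)$, so that $T_1=y\tau+z^2$. Up to nonzero constants,
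$$\ell_a=y,\qquad H=(y-y^q)(\tau^q-\tau)-(z-z^q)^2. \tag{2.1}$$
So we may take $G_a$ to be a multiple of $T_2\big(T_3^{(q-1)/2}-T_1^{(q-1)/2}\big)$. The part of $H$ of lowest degree at the origin is $-y\tau-z^2$, which is not a square. ∎

The next lemma uses the Gram determinant behind the criterion for BLT triples in [3].

**Lemma 2.4.** *No two points of a BLT triple are orthogonal. There is a point of $\mathcal Q$, defined over $\mathbb F_{q^2}$, that is orthogonal to all three and at which $H\neq0$.*

*Proof.* Let the triple be $a,b,c$. If $b\perp c$, the line $bc$ lies on $\mathcal Q$ and contains a rational point orthogonal to $a$, which is impossible. Hence the Gram determinant $2B(a,b)B(b,c)B(c,a)$ is nonzero.

It follows that $\{a,b,c\}^\perp$ is a nondegenerate line with no rational singular point. It meets $\mathcal Q$ in two conjugate points $T$ and $T^{(q)}$, and these are not orthogonal. ∎

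We also need the restriction of $H$ to a nonsingular rational hyperplane section. Over $K$, such a section is $\mathbb P^1\times\mathbb P^1$, with points $z\otimes w$. On it, $B(z\otimes w,z'\otimes w')$ is a multiple of $[z,z'][w,w']$, where $[\ ,\ ]$ is the determinant. Frobenius preserves the two factors if the section is hyperbolic, and interchanges them if it is elliptic. In suitable coordinates, and up to a constant,
$$H=[z,z^{(q)}]\,[w,w^{(q)}]\quad\text{(hyperbolic)},\qquad H=[z,w^{(q)}]\,[w,z^{(q)}]\quad\text{(elliptic)}. \tag{2.2}$$
Both forms are squarefree. In the elliptic case, the two factors are irreducible, of bidegrees $(1,q)$ and $(q,1)$.

## 3. Bruen chains as solutions of an identity

We treat two cases together. In each, $A$ is a set of rational points of $\mathcal Q$, and $F=\prod_{a\in A}\ell_a$.

- **Case I.** $|A|=q+1$, and $\omega=1$.
- **Case II.** $A$ is the set of lifts of a set $\mathcal B$ of $n$ even points, and $\omega=t$.

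In both cases $\omega^2H$ and $F$ have the same degree $|A|$.

**Theorem 3.1.** *The set $A$ is a BLT-set (Case I), or $\mathcal B$ is a Bruen chain (Case II), if and only if*
$$\omega^2H-G^2=cF \tag{3.1}$$
*for some form $G\in R$ of degree $|A|/2$ and some $c\in K^*$. In this situation, $G$ is unique up to sign.*

*Proof.* Suppose that $A$ is a BLT-set or comes from a chain. Call distinct points $a,b\in A$ *linked*, unless we are in Case II and $b=\iota a$. Any three pairwise linked points form a BLT triple. No two points of $A$ are orthogonal, by Lemma 2.4.

*Step 1: choosing signs.* Let $a$ and $b$ be linked. In the domain $R/(\ell_a,\ell_b)$ we have $G_a^2=H=G_b^2$. This element is nonzero, because a conic is not contained in a union of lines. So $G_a=\epsilon_{ab}G_b$ there, for a unique sign $\epsilon_{ab}$.

If $a,b,c$ are pairwise linked, evaluating at the point given by Lemma 2.4 yields
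$$\epsilon_{ab}\,\epsilon_{bc}\,\epsilon_{ca}=1. \tag{3.2}$$
Fix $a_0\in A$, and change the signs of the $G_b$ so that $\epsilon_{a_0b}=1$ for every $b$ linked to $a_0$. By (3.2), all the signs are now $1$, except possibly those involving $\iota a_0$ in Case II.

In that case, choose $a_1,a_2$ so that $a_0,a_1,a_2$ are pairwise linked. Choose the sign of $G_{\iota a_0}$ so that $\epsilon_{\iota a_0,a_1}=1$. The triples $(\iota a_0,a_1,b)$ and $(\iota a_0,a_2,\iota a_1)$ then show that the remaining signs are $1$.

For the unlinked pairs, we have $t\in(\ell_a,\ell_{\iota a})$. Therefore
$$\omega G_a\equiv\omega G_b\pmod{(\ell_a,\ell_b)}\qquad\text{for all distinct }a,b\in A. \tag{3.3}$$

*Step 2: gluing.* Suppose that a form $G$ of degree $|A|/2$ satisfies $G\equiv\omega G_b\pmod{\ell_b}$ for all $b$ in a subset $A'$ of $A$. Let $a\in A\setminus A'$.

The elements $\ell_b$ with $b\in A'$ are primes of the domain $R/(\ell_a)$. They are pairwise nonassociate, since no three points of $A$ lie on a line. By (3.3), each of them divides $G-\omega G_a$. Hence
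$$G-\omega G_a\equiv E\prod_{b\in A'}\ell_b\pmod{\ell_a}$$
for some form $E$, possibly zero. Subtracting $E\prod_{b\in A'}\ell_b$ from $G$ extends the congruences to $A'\cup\{a\}$.

By induction, there is a form $G$ with $G^2\equiv\omega^2H\pmod{\ell_a}$ for all $a\in A$. The $\ell_a$ are nonassociate primes of $R$, so $F$ divides $\omega^2H-G^2$. The quotient has degree zero, and it is nonzero by Lemma 2.3. This proves (3.1).

*Step 3: uniqueness.* If $G'$ is another solution, then $G'\equiv\pm G\pmod{\ell_a}$ for each $a$. When $a$ and $b$ are linked, $\omega^2H$ is nonzero modulo $(\ell_a,\ell_b)$, so the signs for $a$ and $b$ agree. The graph of linked pairs is connected. Thus $F$ divides $G'-G$ or $G'+G$, and comparing degrees gives $G'=\pm G$.

*Step 4: the converse.* Assume (3.1). Let $a\in A$, let $L$ be a rational line of $\mathcal Q$ through $a$, and use the coordinates of (2.1). Both $H$ and $F$ vanish on $L$, so $G$ does too. Differentiate (3.1) with respect to $y$ and set $y=z=0$. Up to a nonzero constant, we obtain
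$$\prod_{b\ne a}\ell_b\big|_L=\omega^2\cdot(\tau^q-\tau). \tag{3.4}$$
As $\omega(a)\ne0$, the right side has degree $|A|-1$ in $\tau$. So no $\ell_b$ with $b\neq a$ vanishes at $a$, which is the point $\tau=\infty$.

In Case I, (3.4) says that each rational point of $L\setminus\{a\}$ is orthogonal to exactly one further point of $A$. Every rational point of $\mathcal Q$ orthogonal to $a$ lies on such a line $L$. Hence $A$ is a BLT-set.

In Case II, let $a$ be a lift of $\langle v\rangle$, let $P$ be a rational point of $C_v$, and take $L=aP$. The right side of (3.4) has a triple zero at $P$. One zero comes from $\iota a$, and the others come in pairs $b,\iota b$. So $P$ lies on exactly one other circle of $\mathcal B$. There are $q+1$ such points $P$, and each of the $(q+1)/2$ other circles contains at most two of them. Hence each contains exactly two, and $\mathcal B$ is a chain. ∎

*Proof of Theorem 1.1.* Let $\mathcal B$ be a chain. By uniqueness, $G$ is even or odd under $\iota$. If it were odd, then $t$ would divide $G$, and hence $F$, which is false. So $G$ is a form in $x$ and $t^2=Q(x)$.

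Finally, $H=B(x,x^{(q)})-t^{q+1}$, and the two lifts of $\langle v\rangle$ contribute $B(v,x)^2-Q(x)$ to $F$. So (3.1) is the stated identity. The converse follows from Theorem 3.1. ∎

## 4. Bruen chains with an inversion

Let $\mathcal B$ be a chain of even points, let $A$ be its set of lifts, and let $\sigma$ be an inversion with centre $\langle u\rangle$ that preserves $\mathcal B$. Extend $\sigma$ to the reflection of $V$ in $(u,0)$, and let $\mathcal H$ be the section of $\mathcal Q$ by its axis. Since $Q$ has nonsquare discriminant, $\mathcal H$ is hyperbolic exactly when $-Q(u)$ is a nonsquare. Let $f$ be the number of elements of $\mathcal B$ fixed by $\sigma$.

If $\langle u\rangle\in\mathcal B$, then $f=n$. Indeed, $\sigma$ fixes $C_u$ pointwise, so a moved circle, its image and $C_u$ would have a common point.

From now on, suppose that $\langle u\rangle\notin\mathcal B$. The fixed elements of $\mathcal B$ are then those orthogonal to $u$, and their $2f$ lifts lie on $\mathcal H$. The other lifts fall into $n-f$ pairs $\{b,\sigma b\}$. Each pair cuts a nonsingular conic $\ell_b=0$ on $\mathcal H$. These conics are distinct from one another and from the conic $D$ cut by $t=0$. On $\mathcal H$, the identity (3.1) becomes
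$$t^2H=G^2-M^2N, \tag{4.1}$$
where $M$ is a constant multiple of the product of the $n-f$ conics, and $N$ is the product of the $\ell_a$ over the $2f$ fixed lifts.

### 4.1. A hyperbolic axis

**Lemma 4.1.** *Suppose that $\mathcal H$ is hyperbolic. Then $f=0$. Moreover, there is a set $S=S^{-1}$ of $n$ elements of $\mathrm{PGL}(2,q)$, and a function $\epsilon:\mathrm{PG}(1,q)\to\{\pm1\}$, with the following properties.*

1. *Each $g\in S$ has two fixed points, and $g\ne g^{-1}$.*
2. *The sets $\mathrm{Fix}(g)$, one for each pair $\{g,g^{-1}\}$, partition $\epsilon^{-1}(1)$.*
3. *If $g\in S$ and $z\notin\mathrm{Fix}(g)$, then $\epsilon(gz)=-\epsilon(z)$.*

*Proof.* A hyperbolic quadric has at most $q+1$ pairwise nonorthogonal rational points, so $f<n$. Let $b$ be a moved lift. If some $a\in A$ lay on $\mathcal H$, a rational line of $\mathcal H$ through $a$ would contain a point orthogonal to $b$, and hence to $\sigma b$. This contradicts Lemma 2.2, so $f=0$.

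Choose rational coordinates on $\mathcal H=\mathbb P^1\times\mathbb P^1$ in which $D$ is the diagonal. Then $t$ is a multiple of $[z,w]$, and $\iota$ interchanges the factors. The $n$ conics are the graphs of the elements of a set $S\subset\mathrm{PGL}(2,q)$. If $b$ corresponds to $g$, then $\iota b$ corresponds to $g^{-1}$. Since $\langle u\rangle\notin\mathcal B$, we have $\iota b\notin\{b,\sigma b\}$, so $g\ne g^{-1}$.

By (4.1) and (2.2), $(G-M)(G+M)$ is a multiple of $[z,w]^2[z,z^{(q)}][w,w^{(q)}]$. The form $[z,w]$ does not divide $M$, so it divides only one of the two factors. After changing the sign of $M$ if necessary,
$$G-M=[z,w]^2\alpha(z)\beta(w),\qquad G+M=\gamma(z)\delta(w).$$
Here $\gamma$ and $\delta$ have degree $n$, and each of $\alpha\gamma$ and $\beta\delta$ has the rational points of $\mathbb P^1$ as its zeros, all simple.

Let $\epsilon_1$ be $1$ at the zeros of $\gamma$ and $-1$ at those of $\alpha$. Define $\epsilon_2$ from $\delta$ and $\beta$ in the same way. On the graph of $g\in S$ we have $M=0$, so
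$$\gamma(z)\,\delta(gz)=[z,gz]^2\,\alpha(z)\,\beta(gz).$$
Now compare orders of vanishing. The zeros of $[z,gz]$ must be rational and simple, and
$$\epsilon_1(z)+\epsilon_2(gz)=2\cdot\mathbf 1_{\mathrm{Fix}(g)}(z)\qquad(z\in\mathrm{PG}(1,q)). \tag{4.2}$$

If $b$ is a lift of $\langle v\rangle$, the fixed points of $g$ are points of $D$ lying on both $C_v$ and $C_{\sigma v}$. No point lies on three circles of the chain, so different pairs $\{g,g^{-1}\}$ have disjoint fixed sets. This gives $n$ fixed points in all, and by (4.2) both $\epsilon_1$ and $\epsilon_2$ equal $1$ at each. Each function takes the value $1$ exactly $n$ times. Hence $\epsilon_1=\epsilon_2$, and the lemma follows. ∎

Thus every element of $S$ almost reverses the sign of $\epsilon$. For large $q$, there are too many products of three of them.

**Proposition 4.2.** *If $\mathcal H$ is hyperbolic, then $q\le85$.*

*Proof.* For $x\in\mathrm{PGL}(2,q)$, put $\rho(x)=\sum_z\epsilon(z)\epsilon(xz)$. We have $\sum_z\epsilon(z)=2$, so $\sum_{z\ne z'}\epsilon(z)\epsilon(z')=3-q$. The group is $2$-transitive, with two-point stabilisers of order $q-1$. Therefore
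$$\sum_x\rho(x)^2=(q+1)(q^3-q)+(q-1)(q-3)^2\le(q-1)^2(q+1)(q+3). \tag{4.3}$$

Consider the $n(n-2)^2$ words $x=g_3g_2g_1$ with $g_i\in S$, $g_2\ne g_1^{\pm1}$ and $g_3\neq g_2^{\pm1}$. Put
$$P_1=\mathrm{Fix}(g_1),\qquad P_2=g_1^{-1}\mathrm{Fix}(g_2),\qquad P_3=g_1^{-1}g_2^{-1}\mathrm{Fix}(g_3).$$
By Lemma 4.1, $\epsilon=1$ on $P_1\cup P_3$ and $\epsilon=-1$ on $P_2$. Also $\epsilon=-1$ on $g_1P_3$, so $P_3$ is disjoint from $P_1$. Applying (4.2) three times gives
$$\epsilon(z)+\epsilon(xz)=2\big(\mathbf 1_{P_1}-\mathbf 1_{P_2}+\mathbf 1_{P_3}\big)(z).$$
So $\epsilon(xz)=\epsilon(z)$ at exactly six points, and $\rho(x)=11-q$.

The element $x$ determines the sets $P_1\cup P_3$ and $P_2$. The first has four points, so it contains at most two blocks of the partition in Lemma 4.1. This leaves at most four choices for $g_1$. Given $g_1$, we know $\mathrm{Fix}(g_2)=g_1P_2$, which leaves at most two choices for $g_2$. Then $g_3$ is determined.

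The words therefore represent at least $n(n-2)^2/8=(q+3)(q-1)^2/64$ distinct elements. By (4.3), we obtain $(q-11)^2\le64(q+1)$, and so $q\le85$. ∎

### 4.2. An elliptic axis

We use Weil's bound [14] in the following form. If a binary form over $\mathbb F_q$ of even degree $2k$ has no rational zero and is not a constant times a square, then the sum of its quadratic character over $\mathrm{PG}(1,q)$ has absolute value at most $(2k-2)\sqrt q$.

**Proposition 4.3.** *If $\mathcal H$ is elliptic, then $f>\sqrt q/4$.*

*Proof.* Suppose first that $f=0$. Then $t^2H=(G-M)(G+M)$ on $\mathcal H$, and both factors have bidegree $(n,n)$. This is impossible, since $H$ has an irreducible factor of bidegree $(q,1)$ and $n<q$.

Now suppose that $1\le f\le\sqrt q/4$. By uniqueness, $G$ is even or odd under $\sigma$. If it were odd, it would vanish on $\mathcal H$. Then (4.1) would make $M^2$ divide $t^2H$, whereas $H$ is squarefree on $\mathcal H$ and $M$ is prime to $t$. So $G$ is even.

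Fix a moved lift $b$, and let $\Gamma$ be the conic $\ell_b=0$ on $\mathcal H$. We claim that $\chi(N(x))$ is constant on the rational points $x$ of $\Gamma$ with $t(x)\ne0$.

Choose a rational vector $x'$ on $\Gamma$ with $B(x,x')=1$. The curve
$$x(\lambda)=x+\lambda u-\tfrac12\lambda^2Q(u)\,x'$$
lies on $\mathcal Q$, and $\sigma x(\lambda)=x(-\lambda)$. Along it,
$$H=-\tfrac12Q(u)\lambda^2+O(\lambda^q),\qquad \ell_b\,\ell_{\sigma b}=-B(b,u)^2\lambda^2.$$
Also $G=O(\lambda^2)$, because $G(x)=0$ and $G$ is even. Comparing coefficients of $\lambda^2$ in (3.1) gives
$$\prod_{a\ne b,\sigma b}\ell_a(x)=\kappa\,t(x)^2,$$
where $\kappa\ne0$ does not depend on $x$. On $\mathcal H$, the other moved lifts contribute a constant times a rational square to this product. The claim follows.

The restriction of $N$ to $\Gamma$ is a binary form of degree $4f$. It has no rational zero, by Lemma 2.2, so each of its factors $\ell_a$ is an irreducible quadratic. At most two points of $\Gamma$ have $t=0$. So the character sum of $N$ over $\Gamma$ has absolute value at least
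$$q-3>q-2\sqrt q\ge(4f-2)\sqrt q.$$
By Weil's bound, $N$ is a constant times a square on $\Gamma$. Hence each fixed lift $a$ has a partner $a'\ne a$ among the fixed lifts such that $\ell_a$ and $\ell_{a'}$ are proportional on $\Gamma$. Equivalently, the line $aa'$ passes through the point $b_0$ in which the line $bu$ meets the axis.

The partner is not $\iota a$. Otherwise the points of $\mathcal B$ below $a$, $b$ and $\sigma b$ would be collinear, and their circles would share two points.

Fix $a$. We have shown that $b_0$ lies on a line $aa'$ and on a line $(\iota a)a''$, where $a'$ and $a''$ are fixed lifts different from $a$ and $\iota a$. These lines are distinct, since no three points of $A$ lie on a line. So there are at most $(2f-2)^2$ possibilities for $b_0$.

The $n-f$ pairs $\{b,\sigma b\}$ give distinct points $b_0$. Therefore $n-f\le(2f-2)^2<q/4$, which contradicts $f\le\sqrt q/4$. ∎

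*Proof of Theorem 1.2.* By [5, Theorem 1.1], no chain exists for $41\le q\le97$, so $q>97$. If $\langle u\rangle\in\mathcal B$, then $f=n$ and both statements hold. Otherwise, Proposition 4.2 shows that $\mathcal H$ is elliptic, so $-Q(u)$ is a square. Proposition 4.3 then gives $f>\sqrt q/4$. ∎

## 5. BLT-sets with a reflection

*Proof of Theorem 1.3.* After scaling the form, we may write $V=M_2(\mathbb F_q)\oplus\mathbb F_q$ with form $\det X-s^2$, and take the reflection to be $\sigma:(X,s)\mapsto(X,-s)$. Let $\mathcal H$ be the section $s=0$.

As in Lemma 4.1, $A$ cannot have points both on and off $\mathcal H$. Suppose that it has none on $\mathcal H$. Then
$$A=\{\langle(g,1)\rangle:g\in S\},$$
where $S=-S$ is a set of $q+1$ elements of $\mathrm{SL}(2,q)$. Left multiplication by $\mathrm{SL}(2,q)$ is an isometry, so we may assume that $1\in S$.

Identify a point of $\mathcal H$, which is a matrix of rank one, with the pair $(z,w)$ formed by its kernel and its image. The point $\langle(g,1)\rangle$ then cuts the graph $w=gz$ on $\mathcal H$. Let $\overline S$ be the image of $S$ in $\mathrm{PSL}(2,q)$, so that $|\overline S|=m$.

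On $\mathcal H$, Theorem 3.1 gives $H=(G-M)(G+M)$, where $M$ has bidegree $(m,m)$ and vanishes on the graphs of the elements of $\overline S$. By (2.2),
$$G-M=\alpha(z)\beta(w),\qquad G+M=\gamma(z)\delta(w),$$
where all four forms have degree $m$, and $\alpha$ and $\gamma$ are coprime.

Put $\phi=\gamma/\alpha$. On the graph of $g\in\overline S$ we obtain $\phi(z)=(\beta/\delta)(gz)$. Taking $g=1$ shows that $\beta/\delta=\phi$. Hence $\phi\circ g=\phi$ for every $g\in\overline S$.

The extension $K(z)/K(\phi)$ has degree $m$, so it has at most $m$ automorphisms. Thus $\overline S$ is its whole automorphism group, and $S$ is a subgroup of $\mathrm{SL}(2,q)$ of order $q+1$.

It remains to identify the examples. If $A$ lies in the axis, the planes of an associated flock share a point. Such a flock is linear or Kantor–Knuth, by a theorem of Thas [13].

Otherwise, $|S|$ is prime to $q$. By Dickson's classification, $S$ is cyclic, dicyclic, or a binary polyhedral group of order $24$, $48$ or $120$. Order $120$ does not occur, since $119$ is not a prime power. Orders $24$ and $48$ give $q=23$ and $q=47$.

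A cyclic subgroup lies in a two-dimensional subalgebra of $M_2(\mathbb F_q)$. So $A$ lies in a plane, and is linear, if $S$ is cyclic. If $S$ is dicyclic, then $(q+1)/2$ points of $A$ lie in a plane, and an associated flock has $(q-1)/2$ planes through a line. Such a flock is linear or Fisher, by a theorem of Payne and Thas [11]. ∎

## References

[1] L. Bader, N. Durante, M. Law, G. Lunardon and T. Penttila, Symmetries of BLT-sets, *Des. Codes Cryptogr.* 29 (2003).

[2] L. Bader, G. Lunardon and J. A. Thas, Derivation of flocks of quadratic cones, *Forum Math.* 2 (1990).

[3] L. Bader, C. M. O'Keefe and T. Penttila, Some remarks on flocks, *J. Aust. Math. Soc.* 76 (2004).

[4] S. Ball and M. Lavrauw, Planar arcs, *J. Combin. Theory Ser. A* 160 (2018).

[5] J. Bamberg, J. Lansdown and G. Van de Voorde, On Bruen chains, arXiv:2305.01349.

[6] A. A. Bruen, Inversive geometry and some new translation planes I, *Geom. Dedicata* 7 (1978).

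[7] I. Cardinali, N. Durante, T. Penttila and R. Trombetti, Bruen chains over fields of small order, *Discrete Math.* 282.

[8] O. Heden, On Bruen chains, *Discrete Math.* 146 (1995).

[9] O. Heden and M. Saggese, Bruen chains in $\mathrm{PG}(3,p^k)$, $k\ge2$, *Discrete Math.* 214 (2000).

[10] W. Li and Q. Xiang, The classification of non-solvable transitive BLT-sets of $\mathcal Q(4,q)$, arXiv:2610.04876.

[11] S. E. Payne and J. A. Thas, Conical flocks, partial flocks, derivation, and generalized quadrangles, *Geom. Dedicata* 38 (1991).

[12] B. Segre, Ovals in a finite projective plane, *Canad. J. Math.* 7 (1955).

[13] J. A. Thas, Generalized quadrangles and flocks of cones, *European J. Combin.* 8 (1987).

[14] A. Weil, On some exponential sums, *Proc. Nat. Acad. Sci. U.S.A.* 34 (1948).
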